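\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\C}{\mathbb C}
\newcommand{\Db}{\overline{\mathbb D}}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Hs}{\mathcal H}
\newcommand{\Ks}{\mathcal K}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathcal M}

\title{On Normal Parts, Shifts, and Hyperinvariant Subspaces of Hilbert Space Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The problem considered here is whether a Hilbert space operator must have a nontrivial hyperinvariant subspace when one of its restrictions is a shift or a nonscalar normal operator.

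It is shown that every normal operator whose spectral measure vanishes on the sets of Hausdorff dimension zero is a restriction of an operator without nontrivial hyperinvariant subspaces. The case of the bilateral shift gives a negative answer to a question of K\'erchy on shift-type invariant subspaces. The construction is self-contained, and it also produces a quasiaffine transform of a unitary operator without nontrivial hyperinvariant subspaces. Finally, counterexamples to K\'erchy's question are obtained whose powers grow as slowly as any prescribed sequence tending to infinity.
\end{abstract}

\section{Introduction}

Invariant and hyperinvariant subspaces are among the basic tools for describing the structure of an operator; general accounts can be found in \cite{RRbook,SF}.

Many existence theorems for hyperinvariant subspaces start from a relation between the given operator and an operator of a well understood class. Lomonosov \cite{Lom} treated the nonscalar operators that commute with a nonzero compact operator. An operator quasisimilar to a nonscalar normal operator has a nontrivial hyperinvariant subspace \cite{RRbook,SF}. Radjavi and Rosenthal \cite{RR} reached the same conclusion for nonscalar finite upper triangular operator matrices whose first and last diagonal entries are normal; see also \cite{DP}.

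Much less is known when only one corner of the matrix is under control. Kim \cite{Kim} proved that, if $N$ is normal and nonscalar, then at least one of the operators
\[
\begin{pmatrix}N&C\\0&B\end{pmatrix},\qquad
\begin{pmatrix}B&D\\0&N\end{pmatrix}
\]
has a nontrivial hyperinvariant subspace, and Jung, Ko and Pearcy \cite{JKP} generalized this alternative. Sufficient conditions for operators intertwined with unitary operators were given by Gamal' \cite{Gam}, and operators containing a unilateral shift were recently studied by K\'erchy \cite{Ker}.

In 2026, the general hyperinvariant subspace problem was solved in the negative by OpenAI \cite{OA}, and the proof was simplified by M\"uller and Tomilov \cite{MT}. Soon afterwards an operator without nontrivial invariant subspaces was constructed \cite{Cl}; further examples appear in \cite{BO} and the references given there. The operator of \cite{OA} is quasinilpotent, so that none of its restrictions is a shift or a nonzero normal operator, while the operator of \cite{Cl} has no proper restrictions at all.

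\bigskip

These examples therefore leave two questions unanswered. The first is stated explicitly by K\'erchy, and the second is the one to which \cite{RR,Kim,JKP} give partial answers.

\begin{question}[\cite{Ker}, Question 1]\label{Q1}
Must a Hilbert space operator with a shift-type invariant subspace have a nontrivial hyperinvariant subspace?
\end{question}

\begin{question}\label{Q2}
Must a Hilbert space operator have a nontrivial hyperinvariant subspace if its restriction to some invariant subspace is normal and nonscalar?
\end{question}

\bigskip

Both questions are answered here in the negative. Theorem~\ref{ThmNormal} shows that the normal restriction can be prescribed, subject only to the condition that its spectral measure vanish on the sets of Hausdorff dimension zero. Theorem~\ref{ThmQA} shows that, in the classical result on quasisimilarity to a normal operator, one quasiaffinity does not suffice. Theorem~\ref{ThmInject} enlarges the class of restrictions that can be prescribed, and Theorem~\ref{ThmSlow} shows that no growth condition weaker than power boundedness can restore a positive answer to Question~\ref{Q1}.

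The counterexample is a direct integral whose fibres are linked by intertwining operators along measure preserving transformations. This scheme comes from \cite{OA,MT}, where the fibres are quasinilpotent weighted shifts whose invariant subspaces are known from a theorem of Domar \cite{Dom}. Such fibres cannot produce a normal restriction. The fibres used below are spaces of Newton interpolation series at independent random nodes, and their invariant subspaces are not classified. Instead, the exchangeability of the nodes rules out common zeros, and a measure preserving change of the weights weakens the norm so much that every function without zeros becomes cyclic. The use of widely separated scales to approximate $1$ by polynomial multiples of a given vector goes back to Enflo \cite{Enf} and Read \cite{Read}.

\medskip

Terminology and background are collected in Section~\ref{SecPre}, and Section~\ref{SecMain} gives the precise statements. Sections~\ref{SecNormal}, \ref{SecQA} and~\ref{SecRenorm} are devoted to the proofs.

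\section{Preliminaries}\label{SecPre}

All Hilbert spaces are complex and separable, all operators are bounded and linear, and subspaces are closed. The closed unit disc is denoted by $\Db$, and the open disc of centre $z$ and radius $r$ by $D(z,r)$. The orthogonal sum of countably infinitely many copies of an operator $B$ is written $B^{(\infty)}$.

A subspace of $\Hs$ is \emph{hyperinvariant} for an operator $A$ on $\Hs$ if it is invariant under every operator commuting with $A$. It is \emph{nontrivial} if it differs from $\{0\}$ and $\Hs$. The absence of nontrivial hyperinvariant subspaces is preserved by similarity, by multiplication by a nonzero scalar, and by passing to the adjoint.

\begin{definition}[Parts and Intertwining Relations]
An operator $R$ is a \emph{part} of $A$ if it is unitarily equivalent to the restriction of $A$ to a nonzero invariant subspace. An invariant subspace of $A$ is of \emph{shift type} if the restriction of $A$ to it is similar to the unilateral shift.

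The operator $R$ can be \emph{injected} into $A$ if $JR=AJ$ for some injective operator $J$. If $J$ can be chosen to have dense range as well, then $R$ is a \emph{quasiaffine transform} of $A$.
\end{definition}

\begin{definition}[Positive Dimension]
A finite Borel measure on $\C$ has \emph{positive dimension} if it vanishes on every Borel set of Hausdorff dimension zero. A normal operator on a nonzero space has \emph{positive dimension} if its scalar spectral measure does.
\end{definition}

Examples include the absolutely continuous unitary and selfadjoint operators, and multiplication by $z$ on $L^2$ of area measure on a disc or of the usual Cantor measure. A normal operator of positive dimension has no eigenvalues.

\medskip

Two standard facts will be needed. First, let $(X,\Pp)$ be a standard probability space. If a subspace $\M$ of $L^2(X;\ell^2)$ is invariant under all multiplications by functions in $L^\infty(X)$, then its orthogonal projection is decomposable \cite[Corollary IV.8.16]{Tak}. Thus there is a measurable field of subspaces $\M_x\subseteq\ell^2$ such that
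\begin{equation}\label{EqDecomp}
\M=\{F\in L^2(X;\ell^2):F(x)\in\M_x\text{ for almost every }x\}.
\end{equation}
Second, let $f$ and $p$ be polynomials that agree at distinct points $\xi_1,\dots,\xi_b\in\Db$, with $\deg p<b$, and put $\omega(z)=\prod_i(z-\xi_i)$. Then Hermite's formula gives
\begin{equation}\label{EqHermite}
f(z)-p(z)=\frac1{2\pi i}\int_{|\zeta|=5}\frac{\omega(z)}{\omega(\zeta)}\,\frac{f(\zeta)}{\zeta-z}\,d\zeta,
\qquad z\in\Db .
\end{equation}

The following result enters only in the proof of Theorem~\ref{ThmSlow}.

\begin{theorem}[\cite{OA}; see also \cite{MT}]\label{ThmOA}
There is a nonzero quasinilpotent operator on $\ell^2$ without nontrivial hyperinvariant subspaces.
\end{theorem}

\section{Main results}\label{SecMain}

The principal result allows the normal restriction in Question~\ref{Q2} to be chosen in advance.

\begin{theorem}\label{ThmNormal}
Every normal operator $N$ of positive dimension is a part of an operator $A$ without nontrivial hyperinvariant subspaces. One may take $\|A\|\le17\|N\|$ and
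\begin{equation}\label{EqMatrix}
A=\begin{pmatrix}
D_0&W_0&0&\cdots\\
0&D_1&W_1&\ddots\\
0&0&D_2&\ddots\\
\vdots&&\ddots&\ddots
\end{pmatrix},
\end{equation}
where all entries commute, each $D_k$ is unitarily equivalent to $N^{(\infty)}$, and each $W_k$ is positive and invertible.
\end{theorem}

By the Wold decomposition, every isometry with absolutely continuous unitary part is a part of the bilateral shift of countably infinite multiplicity. Hence Theorem~\ref{ThmNormal} has the following consequence.

\begin{corollary}
There is a single operator without nontrivial hyperinvariant subspaces that has among its parts the bilateral shift, the unilateral shift, and every isometry with absolutely continuous unitary part. In particular, Questions~\ref{Q1} and~\ref{Q2} have negative answers.
\end{corollary}

\begin{remark}
Some hypothesis on $N$ is necessary. If $N$ has an eigenvalue $\lambda$ and is a part of a nonscalar operator $A$, then $\ker(A-\lambda I)$ is a nontrivial hyperinvariant subspace. Theorem~\ref{ThmNormal} does not decide the case of a nonatomic spectral measure that charges a set of dimension zero. Observe also that \eqref{EqMatrix} has commuting normal entries, so the theorem of \cite{RR} does not extend to infinite triangular matrices.
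\end{remark}

The adjoint of the same example yields the next statement.

\begin{theorem}\label{ThmQA}
If $N$ is a normal operator of positive dimension, then $N^{(\infty)}$ has a quasiaffine transform without nontrivial hyperinvariant subspaces. This applies, in particular, to the bilateral shift of countably infinite multiplicity.
\end{theorem}

The prescribed part need not be normal, or even subnormal.

\begin{theorem}\label{ThmInject}
If an operator $R$ on a nonzero space can be injected into a normal operator of positive dimension, then $R$ is a part of an operator without nontrivial hyperinvariant subspaces.
\end{theorem}

\begin{corollary}
The conclusion of Theorem~\ref{ThmInject} holds in each of the following cases.
\begin{enumerate}
\item $R$ is a completely nonunitary contraction, and $R^nh$ does not tend to zero for any $h\neq0$.
\item $R$ is multiplication by $z$ on a Hilbert space of holomorphic functions on a connected open set $\Omega\subseteq\C$, with continuous point evaluations. The Bergman and Dirichlet shifts are examples.
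\end{enumerate}
\end{corollary}

Indeed, in the first case $R$ can be injected into its unitary asymptote, which is absolutely continuous \cite[Chapter IX]{SF}. In the second case, restriction to a circle contained in $\Omega$ injects $R$ into multiplication by $z$ on $L^2$ of arc length.

\medskip

The powers of the operator constructed for Theorem~\ref{ThmNormal} grow exponentially when $N$ is unitary. For Question~\ref{Q1}, the growth can be made arbitrarily slow.

\begin{theorem}\label{ThmSlow}
Let $(\beta_n)_{n\ge1}$ be a sequence with $\beta_n>1$ and $\beta_n\to\infty$. There is an operator $A$ with a shift-type invariant subspace and without nontrivial hyperinvariant subspaces such that $\|A^n\|\le\beta_n$ for every $n\ge1$.
\end{theorem}

No assertion is made here about power bounded operators.

\section{Proof of Theorem \ref{ThmNormal}}\label{SecNormal}

Let $N$ be a normal operator of positive dimension. After rescaling, it may be assumed that $\|N\|=1$. The first lemma selects a convenient scalar spectral measure for $N^*$.

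\begin{lemma}\label{LemMeasure}
Every nonzero measure $\nu$ of positive dimension on $\Db$ is equivalent to a probability measure $\mu$ for which $\varphi(r)=\sup_{z\in\C}\mu(D(z,r))$ satisfies
\begin{equation}\label{EqPhi}
\lim_{n\to\infty}n^h\varphi(2^{-n})=0\qquad\text{for every }h\ge1.
\end{equation}
\end{lemma}

\begin{proof}
Assume that $\nu(\C)=1$. For $l\ge1$, let $F_l$ be the closed set of points $z$ such that $\nu(D(z,r))\le l\,r^{1/l}$ for all $r>0$, and let $E$ be the complement of $\bigcup_lF_l$.

Fix $\alpha>0$ and $l\ge1/\alpha$. Every $z\in E$ is the centre of a disc of some radius $r$ with $l\,r^{1/l}<\nu(D(z,r))$. This forces $r<l^{-l}$ and $r^\alpha<\nu(D(z,r))/l$. By the $5r$-covering lemma, $E$ is covered by countably many discs of radii $5r_i<5l^{-l}$ with $\sum_ir_i^\alpha\le1/l$. Letting $l\to\infty$ shows that $E$ has zero $\alpha$-dimensional Hausdorff measure. Thus $E$ has dimension zero, and $\nu(E)=0$.

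The restriction $\nu_l$ of $\nu$ to $F_l$ gives mass at most $l(2r)^{1/l}$ to every disc of radius $r$. Set
\[
C_l=1+\sup_{n\ge1}\,n^l\,l\,2^{(1-n)/l},\qquad \mu=c\sum_{l\ge1}2^{-l}C_l^{-1}\nu_l,
\]
where $c$ normalizes $\mu$. Then $\mu$ is equivalent to $\nu$, and
\[
n^h\varphi(2^{-n})\le c\sum_{l\ge1}2^{-l}C_l^{-1}\,n^h\,l\,2^{(1-n)/l}.
\]
Each term of the series tends to zero as $n\to\infty$, and the terms with $l\ge h$ are bounded by $2^{-l}$. This proves \eqref{EqPhi}.
\end{proof}

From now on, $\mu$ is a scalar spectral measure of $N^*$ with the properties of Lemma~\ref{LemMeasure}.

\paragraph{Choice of the scales.}
Put $m_0=0$ and $h_j=2^j$. By \eqref{EqPhi}, integers $n_j$ and $m_j$, $j\ge1$, can be chosen successively so that
\begin{equation}\label{EqScales}
n_j\ge\max\{8,m_{j-1}\},\qquad m_j=n_j^{2h_j+1},\qquad m_j^2\,\varphi(2^{-n_j})\le2^{-j}.
\end{equation}
Define
\[
I_j=\{k\in\mathbb Z:m_{j-1}\le k<m_j\},\qquad \eta_j=2^{-5m_j},
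\]
and
\[
\Sigma_j=\{n_j^2,n_j^4,\dots,n_j^{2h_j}\},\qquad \Sigma=\prod_{j\ge1}\Sigma_j .
\]
Every $s=(s_j)\in\Sigma$ satisfies
\begin{equation}\label{EqSizes}
m_{j-1}\le n_j,\qquad n_j^2\le s_j,\qquad n_js_j\le m_j .
\end{equation}
In particular, $(s_j)$ is increasing and $s_j\ge n_j\ge j$.

A sequence $\Lambda=(\lambda_k)_{k\ge0}$ of distinct points of $\Db$, called \emph{nodes}, is said to be \emph{separated} if, for all sufficiently large $j$,
\begin{equation}\label{EqSep}
|\lambda_k-\lambda_l|\ge2^{-n_j}\qquad\text{whenever }0\le k<l<m_j .
\end{equation}

\paragraph{Spaces of Newton series.}
Fix a separated sequence $\Lambda$, and consider the Newton polynomials
\[
P_0=1,\qquad P_k(z)=(z-\lambda_0)\cdots(z-\lambda_{k-1}).
\]
Every function $f$ on the set of nodes has a unique expansion $f=\sum_{k\ge0}c_kP_k$, the sum being finite at each node. Moreover, $f$ vanishes at $\lambda_0,\dots,\lambda_{m-1}$ exactly when $c_0=\dots=c_{m-1}=0$. For $s\in\Sigma$, introduce the weights
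\[
w_k=16^k\,2^{-s_j}\qquad(k\in I_j),
\]
and let $\G(\Lambda,s)$ be the Hilbert space of functions on the set of nodes for which
\[
\|f\|^2=\sum_{k\ge0}|c_k|^2w_k^2<\infty .
\]
Evaluation at each node is continuous, and the polynomials $e_k=P_k/w_k$ form an orthonormal basis. Since $zP_k=\lambda_kP_k+P_{k+1}$, multiplication by $z$ is given by
\begin{equation}\label{EqZ}
Ze_k=\lambda_ke_k+\frac{w_{k+1}}{w_k}\,e_{k+1}.
\end{equation}
As $w_{k+1}\le16w_k$, it follows that $\|Z\|\le17$.

Three lemmas describe these spaces. The first is a rough bound for interpolating polynomials.

\begin{lemma}\label{LemLagrange}
Let $n\ge8$, and let $\xi_1,\dots,\xi_b\in\Db$ be at mutual distances at least $2^{-n}$. If $p$ is a polynomial with $\deg p<b$ and $|p(\xi_i)|\le Y$ for all $i$, then
\[
\|p(B)\|\le2^{2nb}\,Y
\]
for every operator $B$ with $\|B\|\le17$. In particular, $|p|\le2^{2nb}Y$ on $\Db$.
\end{lemma}

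\begin{proof}
Lagrange's formula gives $\|p(B)\|\le bY(18\cdot2^n)^{b-1}\le Y(36\cdot2^n)^b$, and $36\le2^n$.
\end{proof}

The second lemma says that a nonzero element is very small at only a small proportion of the nodes.

\begin{lemma}\label{LemFew}
If $f\in\G(\Lambda,s)$ is nonzero, then, for all sufficiently large $j$,
\[
\#\{k<m_j:|f(\lambda_k)|<\eta_j\}<2s_j\le\frac{2m_j}{n_j}.
\]
\end{lemma}

\begin{proof}
Choose $r$ with $f(\lambda_r)\ne0$, and let $j$ be such that $r<m_j$ and \eqref{EqSep} holds. The polynomial $f_j=\sum_{k<m_j}c_kP_k$ agrees with $f$ at the first $m_j$ nodes. Since $|c_k|\le2^{s_j}16^{-k}\|f\|$ for $k<m_j$,
\[
|f_j(\zeta)|\le2^{s_j}\|f\|\sum_{k\ge0}\Bigl(\frac6{16}\Bigr)^k=\frac85\,2^{s_j}\|f\|
\qquad\text{for }|\zeta|=5 .
\]
Suppose that $|f|<\eta_j$ at $b=2s_j$ of the first $m_j$ nodes, and let $p$ be the polynomial of degree less than $b$ that agrees with $f_j$ at these points. By Lemma~\ref{LemLagrange} and \eqref{EqSizes},
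\[
|p(\lambda_r)|\le2^{4n_js_j}\eta_j\le2^{-m_j}.
\]
In \eqref{EqHermite} one has $|\omega(\lambda_r)|\le2^b$, $|\omega(\zeta)|\ge4^b$ and $|\zeta-\lambda_r|\ge4$. Consequently,
\[
|f(\lambda_r)|\le2^{-m_j}+2^{-b}\cdot\frac54\cdot\frac85\,2^{s_j}\|f\|=2^{-m_j}+2^{1-s_j}\|f\| .
\]
The right-hand side tends to zero, so this can happen for only finitely many $j$.
\end{proof}

The third lemma is the central step. It concerns the effect of moving almost every $s_j$ one place up in $\Sigma_j$.

\begin{lemma}\label{LemCyclic}
Let $s,s'\in\Sigma$ satisfy $s_j'=n_j^2s_j$ for all sufficiently large $j$. Then $\G(\Lambda,s)$ is continuously contained in $\G(\Lambda,s')$. If $u\in\G(\Lambda,s)$ does not vanish at any node, then the polynomial multiples of $u$ are dense in $\G(\Lambda,s')$.
\end{lemma}

\begin{proof}
The weights, norm and multiplication operator of $\G(\Lambda,s')$ are marked with a prime. The inclusion is continuous because $w_k'\le w_k$ for all large $k$. Put
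\[
B_j=\{k\in I_j:|u(\lambda_k)|<\eta_j\}.
\]
By Lemma~\ref{LemFew}, any sufficiently large $J\ge1$ has the property that, for all $j>J$, condition \eqref{EqSep} holds, $s_j'=n_j^2s_j$, and $\#B_j<2s_j$. Fix such a $J$.

\medskip\noindent
\emph{Step 1: polynomials close to $1$ that vanish where $u$ is small.}
Set $\chi_J=1$. For $j>J$, let $p_j$ be the polynomial of degree less than $\#B_j$ that agrees with $\chi_{j-1}/P_{m_{j-1}}$ at the nodes $\lambda_k$, $k\in B_j$, with $p_j=0$ if $B_j$ is empty. Define
\[
\chi_j=\chi_{j-1}-p_jP_{m_{j-1}} .
\]
Then $\deg\chi_j<m_j$. The polynomial $\chi_j$ agrees with $\chi_{j-1}$ at the first $m_{j-1}$ nodes and vanishes at the nodes indexed by $B_j$. Therefore
\begin{equation}\label{EqVanish}
\chi_j(\lambda_k)=0\qquad\text{for }k\in B_{J+1}\cup\dots\cup B_j .
\end{equation}

It will be shown by induction that, for $j>J$,
\begin{equation}\label{EqChi}
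\sup_{\Db}|\chi_j|\le2^{7m_j}\qquad\text{and}\qquad\|\chi_j-\chi_{j-1}\|'\le2^{-j}.
\end{equation}
The first bound is trivial for $\chi_J$; assume it for $\chi_{j-1}$. By \eqref{EqSep}, $|P_{m_{j-1}}(\lambda_k)|\ge2^{-n_jm_{j-1}}$ for $k\in I_j$. In view of \eqref{EqSizes}, the values interpolated by $p_j$ have modulus at most
\[
2^{(7+n_j)m_{j-1}}\le2^{2n_j^2}\le2^{n_js_j}.
\]
Since $\#B_j<2s_j$, Lemma~\ref{LemLagrange} bounds both $\sup_{\Db}|p_j|$ and $\|p_j(Z')\|$ by $2^{5n_js_j}$. Hence
\[
\sup_{\Db}|\chi_j|\le2^{7m_{j-1}}+2^{m_{j-1}}2^{5n_js_j}\le2^{7n_js_j}\le2^{7m_j}.
\]
Furthermore, $m_{j-1}\in I_j$, so that $\|P_{m_{j-1}}\|'=16^{m_{j-1}}2^{-s_j'}$ and
\[
\|\chi_j-\chi_{j-1}\|'\le2^{5n_js_j}\,16^{m_{j-1}}\,2^{-n_j^2s_j}\le2^{(6-n_j)n_js_j}\le2^{-j}.
\]
This proves \eqref{EqChi}. Summation gives
\begin{equation}\label{EqNearOne}
\|\chi_j-1\|'\le2^{-J}\qquad\text{for all }j>J .
\end{equation}

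\medskip\noindent
\emph{Step 2: division by $u$.}
Since $u$ has no zeros, $|u(\lambda_k)|\ge\eta_j$ for all $k<m_J$ once $j>J$ is large enough. Consider such a $j$. The sequence $(\eta_i)$ decreases, so \eqref{EqVanish} shows that each $k<m_j$ satisfies $\chi_j(\lambda_k)=0$ or $|u(\lambda_k)|\ge\eta_j$. Thus $|\chi_j/u|\le2^{12m_j}$ at the first $m_j$ nodes.

Let $q_j$ be the polynomial of degree less than $m_j$ that agrees with $\chi_j/u$ at these nodes. By Lemma~\ref{LemLagrange}, both $\|q_j(Z)\|$ and $\|\chi_j(Z)\|$ are at most $2^{2n_jm_j+12m_j}\le2^{4n_jm_j}$. The function $g_j=q_ju-\chi_j$ therefore satisfies
\[
\|g_j\|\le2^{4n_jm_j}\bigl(\|u\|+\|1\|\bigr)
\]
in the norm of $\G(\Lambda,s)$.

Since $g_j$ vanishes at the first $m_j$ nodes, its Newton coefficients are supported in the blocks $I_i$ with $i>j$. For $k$ in such a block, $s_i\ge n_i^2\ge m_j^2\ge5n_jm_j$ gives
\[
\frac{w_k'}{w_k}=2^{-(n_i^2-1)s_i}\le2^{-s_i}\le2^{-5n_jm_j}.
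\]
It follows that $\|g_j\|'\le2^{-n_jm_j}(\|u\|+\|1\|)$, which tends to zero. Together with \eqref{EqNearOne}, this yields
\[
\limsup_{j\to\infty}\|q_ju-1\|'\le2^{-J}.
\]
As $J$ can be arbitrarily large, $1$ belongs to the closure of the polynomial multiples of $u$ in $\G(\Lambda,s')$. This closure is invariant under $Z'$, so it contains all polynomials and is the whole space.
\end{proof}

\paragraph{The operator.}
Equip $\Db^{\,\{0,1,2,\dots\}}\times\Sigma$ with the product probability $\Pp$ under which each $\lambda_k$ has law $\mu$ and each $s_j$ is uniformly distributed on $\Sigma_j$. The nodes are almost surely distinct, since $\mu$ has no atoms. By \eqref{EqScales}, condition \eqref{EqSep} fails at level $j$ with probability at most $2^{-j}$. The Borel--Cantelli lemma then shows that the set $X$ of pairs $x=(\Lambda,s)$ with $\Lambda$ separated has full measure.

For $x\in X$, write $\G_x=\G(\Lambda,s)$, and let $Z_x$ be the operator \eqref{EqZ}. The basis $(e_k)$ identifies $\G_x$ with $\ell^2$, and the matrix entries of $Z_x$ are measurable functions of $x$. Define
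\begin{equation}\label{EqT}
\Hs=L^2(X;\ell^2),\qquad (TF)(x)=Z_xF(x).
\end{equation}
Then $\|T\|\le17$.

Two kinds of measure preserving bijections of $X$ will be used.
\begin{itemize}
\item Let $\Gamma$ be the countable group generated by the finite permutations of the nodes and by the permutations of a single factor $\Sigma_j$. An element $\tau\in\Gamma$ leaves the set of nodes unchanged, and it alters only finitely many of the $P_k$ and $w_k$. Hence $\G_{\tau x}$ and $\G_x$ consist of the same functions and have equivalent norms.
\item Let $\theta(\Lambda,s)=(\Lambda,s')$, where $s_j'=n_j^2s_j$ if $s_j<n_j^{2h_j}$, and $s_j'=n_j^2$ otherwise. Thus $\theta$ permutes each $\Sigma_j$ cyclically. Since $\sum_j1/h_j<\infty$, for almost every $x$ the second alternative occurs only finitely often. Lemma~\ref{LemCyclic} then applies to $\G_x$ and $\G_{\theta x}$.
\end{itemize}

\begin{lemma}\label{LemTransport}
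Let $\M$ be a hyperinvariant subspace of $T$. Then $\M$ has the form \eqref{EqDecomp}. If $\M_x$ is regarded as a space of functions on the nodes, then, for almost every $x$,
\[
Z_x\M_x\subseteq\M_x,\qquad \M_x\subseteq\M_{\theta x},\qquad \M_{\tau x}=\M_x\quad(\tau\in\Gamma).
\]
\end{lemma}

\begin{proof}
Multiplications by functions in $L^\infty(X)$ commute with $T$, which gives \eqref{EqDecomp}. Let $\Pi_x$ be the orthogonal projection onto $\M_x$. The sections $F_k(x)=\Pi_xe_k$ belong to $\M$, and their values span a dense subspace of $\M_x$. The relations $TF_k\in\M$ give the first inclusion.

Let $\tau$ be $\theta$ or an element of $\Gamma$, and let $V_x:\G_x\to\G_{\tau x}$ be the inclusion map. It is bounded for almost every $x$, its matrix entries are measurable, and $V_xZ_x=Z_{\tau x}V_x$. For a positive integer $C$, the formula
\[
(V^{(C)}F)(\tau x)=
\begin{cases}
V_xF(x),&\|V_x\|\le C,\\
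0,&\text{otherwise}
\end{cases}
\]
defines a bounded operator on $\Hs$ that commutes with $T$. Hence $V^{(C)}F_k\in\M$ for all $C$ and $k$, and so $\M_x\subseteq\M_{\tau x}$ almost everywhere. For $\tau\in\Gamma$, the same argument applied to $\tau^{-1}$ gives equality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmNormal}]
Let $\M\neq\{0\}$ be a hyperinvariant subspace of $T$. It will be shown that $\M=\Hs$.

The event $\{x:\M_x\ne\{0\}\}$ has positive probability and, by Lemma~\ref{LemTransport}, is invariant under $\Gamma$ up to null sets. Its indicator is thus almost everywhere unaffected by a change of finitely many $s_j$. By Fubini's theorem and Kolmogorov's zero--one law, it coincides almost everywhere with a function of $\Lambda$ alone. This function is invariant under finite permutations, so it is almost surely constant by the Hewitt--Savage law \cite{HS}. Therefore $\M_x\ne\{0\}$ for almost every $x$.

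Next, consider the events
\[
E_k=\{x:f(\lambda_k)=0\text{ for every }f\in\M_x\}.
\]
They are measurable, because $x\in E_k$ means that the projection onto $\M_x$ annihilates the vector representing evaluation at $\lambda_k$. If $\tau$ interchanges $\lambda_0$ and $\lambda_k$, then $\M_{\tau x}=\M_x$ shows that $E_k=\tau^{-1}E_0$ up to a null set. Hence
\[
\Pp(E_0)=\int_X\frac1{m_j}\sum_{k<m_j}\mathbf 1_{E_k}\,d\Pp\qquad\text{for every }j .
\]
Lemma~\ref{LemFew}, applied to a nonzero element of $\M_x$, shows that the integrand tends to zero almost everywhere. By bounded convergence, $\Pp(E_k)=\Pp(E_0)=0$ for every $k$.

Thus, for almost every $x$, each of the closed subspaces $\{f\in\M_x:f(\lambda_k)=0\}$ is proper in $\M_x$. Baire's theorem provides a function $u\in\M_x$ that vanishes at no node. By Lemma~\ref{LemTransport}, the closed subspace $\M_{\theta x}$ contains $u$ and all its polynomial multiples, so $\M_{\theta x}=\G_{\theta x}$ by Lemma~\ref{LemCyclic}. Since $\theta$ is a measure preserving bijection, $\M=\Hs$.

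It follows that $A=T^*$ has no nontrivial hyperinvariant subspace. Identify $\Hs$ with the orthogonal sum of the spaces $L^2(X)e_k$. By \eqref{EqZ}, $A$ has the form \eqref{EqMatrix}, where $D_k$ and $W_k$ are the multiplications by $\overline{\lambda_k}$ and $w_{k+1}/w_k$ on $L^2(X)$. The latter function is positive and takes finitely many values, so $W_k$ is positive and invertible.

Multiplication by $\lambda_k$ is a normal operator of uniform infinite multiplicity with scalar spectral measure $\mu$. It is therefore unitarily equivalent to $(N^*)^{(\infty)}$, and $D_k$ is unitarily equivalent to $N^{(\infty)}$. Finally, $L^2(X)e_0$ is invariant under $A$, and the restriction of $A$ to it is $D_0$, which has $N$ as a direct summand.
\end{proof}

\section{Proof of Theorem \ref{ThmQA}}\label{SecQA}

The operator $N^*$ has positive dimension whenever $N$ does. It thus suffices to show that the operator $T$ in \eqref{EqT} is a quasiaffine transform of $(N^*)^{(\infty)}$.

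\begin{proof}[Proof of Theorem \ref{ThmQA}]
Let $\kappa_k(x)$ be the norm of evaluation at $\lambda_k$ on $\G_x$. Define $\gamma_k(x)>0$ recursively as the largest number satisfying
\[
\gamma_k\kappa_k\le2^{-k-1}
\qquad\text{and}\qquad
\gamma_k|P_n(\lambda_k)|\le2^{-k-1}\gamma_n|P_n(\lambda_n)|\quad(0\le n<k).
\]
These functions of $x$ are measurable. The map
\[
J_x:\G_x\to\ell^2,\qquad J_xf=\bigl(\gamma_kf(\lambda_k)\bigr)_{k\ge0},
\]
is an injective contraction, and it intertwines $Z_x$ with the diagonal operator with entries $\lambda_k$.

Let $(\varepsilon_n)$ be the standard basis of $\ell^2$. By the choice of the $\gamma_k$,
\[
\frac{J_xP_n}{\gamma_nP_n(\lambda_n)}=\varepsilon_n+r_n,
\qquad
\sum_{n\ge0}\|r_n\|^2\le\sum_{n\ge0}\sum_{k>n}4^{-k-1}=\frac19 .
\]
The operator $\varepsilon_n\mapsto\varepsilon_n+r_n$ is therefore invertible, and $J_x$ has dense range.

The decomposable operator $(JF)(x)=J_xF(x)$ and its adjoint are both injective. Moreover, $JT=\bigl(\bigoplus_kD_k^*\bigr)J$, and $\bigoplus_kD_k^*$ is unitarily equivalent to $(N^*)^{(\infty)}$. As $T$ has no nontrivial hyperinvariant subspace, the theorem follows.
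\end{proof}

\section{Proofs of Theorems \ref{ThmInject} and \ref{ThmSlow}}\label{SecRenorm}

Both proofs use orthogonal sums of similar copies of one operator. Such sums were applied to the hyperinvariant subspace problem in \cite{FHOP}, and the norms defined below are variants of the one in Rota's model \cite{Rota}.

\begin{lemma}\label{LemSum}
Let $B$ be an operator on $\Hs$ without nontrivial hyperinvariant subspaces. Let $\|\cdot\|_k$, $k\ge1$, be Hilbert space norms on $\Hs$, each equivalent to the original one, with respect to which the norms of $B$ are uniformly bounded. Then the operator $\widehat B$ that acts as $B$ on each summand of $\widehat\Hs=\bigoplus_k(\Hs,\|\cdot\|_k)$ has no nontrivial hyperinvariant subspace.
\end{lemma}

\begin{proof}
Let $\M$ be hyperinvariant for $\widehat B$ and contain a vector whose $k$-th coordinate $v$ is nonzero. If $C$ commutes with $B$, the operator that applies $C$ to the $k$-th coordinate and places the result in the $l$-th summand is bounded and commutes with $\widehat B$. Thus $\M$ contains the copy of $Cv$ in every summand. The closure of $\{Cv:CB=BC\}$ is a nonzero hyperinvariant subspace of $B$, hence equals $\Hs$. Therefore $\M=\widehat\Hs$.
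\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmInject}]
Let $R$ act on $\Ks$. This space is infinite-dimensional, because $R$ has no eigenvalues. By Theorem~\ref{ThmNormal}, there are an operator $B$ on a space $\Hs$, without nontrivial hyperinvariant subspaces, and an injective operator $J:\Ks\to\Hs$ with $JR=BJ$.

Let $(\varepsilon_k)_{k\ge1}$ be an orthonormal basis of $\Ks$. Since $J^*$ has dense range, there are vectors $y_k\in\Hs$ with $\|J^*y_k-\varepsilon_k\|\le2^{-k-1}$. Then
\begin{equation}\label{EqFrame}
\frac12\|h\|\le\Bigl(\sum_{k\ge1}|\langle Jh,y_k\rangle|^2\Bigr)^{1/2}\le\frac32\|h\|,
\qquad h\in\Ks .
\end{equation}
Fix $\rho>\max\{\|B\|,\|R\|\}$, and define equivalent norms on $\Hs$ by
\[
\|v\|_k^2=2^{-k}\|v\|^2+\sum_{n\ge0}\rho^{-2n}|\langle B^nv,y_k\rangle|^2 .
\]
One has $\|Bv\|_k\le\rho\|v\|_k$, so Lemma~\ref{LemSum} applies. By \eqref{EqFrame} and the identity $B^nJ=JR^n$,
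\[
\frac14\|h\|^2\le\sum_{k\ge1}\|Jh\|_k^2\le\|Jh\|^2+\frac94\sum_{n\ge0}\rho^{-2n}\|R^nh\|^2 .
\]
Hence the map $\Phi h=(Jh,Jh,\dots)$ from $\Ks$ to $\widehat\Hs$ is bounded and bounded below, and $\Phi R=\widehat B\Phi$.

The operator $G(h,v)=\Phi h+v$ from $\Ks\oplus(\Phi\Ks)^\perp$ to $\widehat\Hs$ is invertible. The operator $G^{-1}\widehat BG$ has no nontrivial hyperinvariant subspace, and its restriction to $\Ks$ is $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmSlow}]
Let $Q$ be the operator of Theorem~\ref{ThmOA}, rescaled so that $\|Q\|\le1/2$. It is injective, since its kernel is hyperinvariant. Fix a unit vector $v_0$.

If $f=\sum_if_iz^i$ is a nonzero series with bounded coefficients, then $f(Q)$ is a power of $Q$ times an invertible operator, so $f(Q)v_0\ne0$. By the Hahn--Banach theorem, the sequences $(\langle Q^iv_0,y\rangle)_{i\ge0}$, with $y$ arbitrary, are therefore dense in $\ell^1$.

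Since $\beta_m>1$ and $\beta_m\to\infty$, there are positive integers $t_k$, $k\ge1$, such that
\begin{equation}\label{EqBeta}
\min\{2^k,2^{m/t_k}\}\le\beta_m^2\qquad\text{for every }m\ge1 .
\end{equation}
Put $L_0=0$ and $L_k=L_{k-1}+(k+1)t_{k+1}$. For integers $i<L_k$, let
\[
g_k(i)=\max\bigl\{2^{-k},\,2^{-\max\{L_{k-1}-i,\,0\}/t_k}\bigr\},
\]
and set $a_k(n)=g_k(L_k-1-n)$ for $n\ge0$. Then $0<a_k(n)\le1$, and \eqref{EqBeta} gives
\begin{equation}\label{EqRatio}
a_k(n)\le\beta_m^2\,a_k(n+m)\qquad(n\ge0,\ m\ge1).
\end{equation}
If $L_{r-1}\le i<L_r$, then $g_r(i)=1$, $g_{r+1}(i)\le1$, and $g_k(i)=2^{-k}$ for $k\ge r+2$. Consequently,
\begin{equation}\label{EqPartition}
1\le\sum_{k:\,L_k>i}g_k(i)\le3\qquad\text{for every }i\ge0 .
\end{equation}

Choose $y_k$ so that $(\langle Q^iv_0,y_k\rangle)_{i\ge0}$ lies within $2^{-k-1}$, in $\ell^1$, of the unit vector supported at $L_k-1$. Define equivalent norms by
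\[
\|v\|_k^2=2^{-k}\|v\|^2+\sum_{n\ge0}a_k(n)\,|\langle Q^nv,y_k\rangle|^2 .
\]
By \eqref{EqRatio}, $\|Q^mv\|_k\le\beta_m\|v\|_k$. The operator $A=\widehat Q$ of Lemma~\ref{LemSum} thus satisfies $\|A^m\|\le\beta_m$ and has no nontrivial hyperinvariant subspace.

Let $f=\sum_if_iz^i$ belong to the Hardy space $H^2$, and put $f_i=0$ for $i<0$. The vector $v=f(Q)v_0$ satisfies $\|v\|\le2\|f\|$. By Young's inequality,
\[
\langle Q^nv,y_k\rangle=f_{L_k-1-n}+d_{k,n},
\qquad
\Bigl(\sum_{n\ge0}|d_{k,n}|^2\Bigr)^{1/2}\le2^{-k-1}\|f\| .
\]
By \eqref{EqPartition}, the sum $\sum_{k,n}a_k(n)|f_{L_k-1-n}|^2$ lies between $\|f\|^2$ and $3\|f\|^2$, while $\sum_{k,n}a_k(n)|d_{k,n}|^2\le\|f\|^2/4$. The triangle inequality now shows that
\[
f\longmapsto\bigl(f(Q)v_0,f(Q)v_0,\dots\bigr)
\]
is bounded and bounded below as a map from $H^2$ into the space on which $A$ acts. It intertwines multiplication by $z$ with $A$, so its range is a shift-type invariant subspace.
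\end{proof}

\begin{remark}
The last proof gives a second answer to Question~\ref{Q1}, but the method cannot answer Question~\ref{Q2} when $Q$ is quasinilpotent. Indeed, suppose that $N$ is normal and $JN=QJ$. For $\epsilon>0$, the restriction of $N$ to its spectral subspace for $\{|z|\ge\epsilon\}$ has spectrum disjoint from that of $Q$, so $J$ vanishes on this subspace by Rosenblum's theorem \cite{RRbook}. Hence every normal part of an operator $\widehat Q$ as in Lemma~\ref{LemSum} is zero. This is why the construction of Section~\ref{SecNormal} is needed.
\end{remark}

\end{document}
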